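\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\pp}{\textnormal{pp}}
\newcommand{\Zg}{\textnormal{Zg}}
\newcommand{\Ab}{\textnormal{Ab}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
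\newcommand{\q}{\mathfrak{q}}

\title[Model Theory of Modules over Commutative Rings]{Dimensions on Lattices of pp Formulae and Model Theory of Modules over Commutative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending a theorem of Gregory from Pr\"ufer domains to all commutative rings, we show that four conditions are equivalent: the lattice of pp-$1$-formulae has breadth, it has m-dimension, the Ziegler spectrum has Cantor-Bendixson rank, and there is no superdecomposable pure-injective module. We determine the rings which satisfy them. In particular, Ziegler's characterisation of width holds for commutative rings of any cardinality. For Pr\"ufer domains, we compute the rank of each point of the Ziegler spectrum from the prime spectrum, and we find all pairs of ordinals which occur as the breadth and m-dimension of the pp-$1$-lattice. Every ordinal other than $1$ is the rank of the Ziegler spectrum of a B\'ezout domain, which disproves a conjecture of Gregory.
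\end{abstract}

\maketitle

\tableofcontents

\noindent
The complexity of the modules over a ring $R$ can be measured by the m-dimension or the breadth of its lattice $\pp_R^1$ of pp-$1$-formulae, by the Cantor-Bendixson (CB) rank of its Ziegler spectrum $\Zg(R)$, or by the presence of superdecomposable pure-injective modules. Building on work of Puninski and Toffalori \cite{PT}, Gregory \cite{Gre} proved that these all draw the same dividing line among Pr\"ufer domains. The dimensions exist, and superdecomposable pure-injectives do not, exactly when the extended positive cone $\Gamma(R)^+_\infty$ of the value group has m-dimension. The first main result of this paper removes every hypothesis on $R$ other than commutativity.

A valuation ring is a commutative ring, possibly with zero divisors, whose ideals form a chain. We call a commutative Artinian local ring $(R,\m,k)$ a \textbf{Kronecker ring} if $\dim_k\m/\m^2=2$ and either $\m^2=0$ or $R$ is Gorenstein of length $4$. Examples are $k[X,Y]/(X,Y)^2$, $k[X,Y]/(X^2,Y^2)$ and $\Z[X]/(4,X^2)$. A space is scattered if each non-empty subspace has an isolated point.

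\begin{thmA}
For a commutative ring $R$, the following are equivalent.
\begin{enumerate}
\item $\pp_R^1$ has breadth (equivalently width).
\item $\pp_R^1$ has m-dimension (equivalently $R$ has Krull-Gabriel dimension).
\item $\Zg(R)$ has CB rank.
\item $R$ has no superdecomposable pure-injective module.
\item $\Spec R$ is scattered in the constructible topology and, for each prime ideal $\p$, the ring $R_\p$ is a valuation ring with principal maximal ideal or a Kronecker ring.
\end{enumerate}
\end{thmA}

The implications (2)$\Rightarrow$(1)$\Rightarrow$(4) and (2)$\Rightarrow$(3) are known for all rings. Ziegler \cite[7.1]{Zie} proved (4)$\Rightarrow$(1) for countable rings, and whether countability is needed is a long-standing question. It is not needed for serial rings, von Neumann regular rings or Pr\"ufer domains; see the introduction of \cite{Gre}. Theorem A answers the question for all commutative rings. For commutative Noetherian rings, Puninskaya and Toffalori \cite{PaT} showed that width and Krull-Gabriel dimension are undefined for most of the rings which are tame in the sense of Klingler and Levy. We give the complete list of Noetherian rings for which they are defined in \ref{noeth}.

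The tool which replaces countability is \ref{criterion}. It applies to any ring, and produces a superdecomposable pure-injective module from a pp-pair which, relative to some class of modules, has no breadth and does not have arbitrarily large powers as subquotients. For instance, it gives (4)$\Rightarrow$(1) whenever $\pp_R^1$ is distributive. We do not settle (4)$\Rightarrow$(1) for arbitrary non-commutative rings. In section \ref{Ssuper} we find a suitable class of modules for each way in which (5) can fail. This proves (3)$\Rightarrow$(5) and (4)$\Rightarrow$(5). The implication (5)$\Rightarrow$(2) is the content of section \ref{Smdim}.

Our second main result concerns the values of the dimensions. Let $R$ be a Pr\"ufer domain such that $\Gamma(R)^+_\infty$ has m-dimension $\alpha$. Gregory showed that $\pp_R^1$ has breadth $\alpha$ and that its m-dimension, which is the CB rank of $\Zg(R)$, lies between $\alpha$ and the natural sum $\alpha\oplus\alpha$.\footnote{The upper bound is written $\alpha\cdot2$ in \cite[7.13]{Gre}. It is obtained there as the foundation rank of $(\alpha,\alpha)$, which is $\alpha\oplus\alpha$.} The exact value was known for valuation domains \cite{PunCB} and in Krull dimension $1$ \cite[7.24]{Gre}. She conjectured that it is never $\lambda+1$ for a limit ordinal $\lambda$. We write $\Spec^*R$ for the set of prime ideals with basic open sets $V(A)=\{\p\mid A\subseteq\p\}$, where $A$ is a finitely generated ideal. The prime ideals $\Ass N$ and $\Div N$ are recalled in section \ref{PreII}.

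\begin{thmB}
\leavevmode
\begin{enumerate}
\item Let $R$ be a Pr\"ufer domain satisfying the conditions of Theorem A. The CB rank of $N\in\Zg(R)$ is the CB rank of $(\Ass N,\Div N)$ in the subspace of $\Spec^*R\times\Spec^*R$ consisting of the comparable pairs. The m-dimension of $\pp_R^1$ is the rank of $(0,0)$ in this space.
\item Let $\alpha,\beta$ be ordinals. There is a Pr\"ufer domain $R$ such that $\pp_R^1$ has breadth $\alpha$ and m-dimension $\beta$ if and only if $\alpha\leq\beta\leq\alpha\oplus\alpha$ and, when $\alpha$ is a successor, $\beta\neq\alpha$. We may take $R$ to be B\'ezout.
\end{enumerate}
\end{thmB}

It follows that the conjecture fails at every non-zero limit ordinal. For example, $\Zg(R)$ has rank $\omega+1$ when $\Gamma(R)$ is the subgroup $\bigoplus_{n\geq1}\Z^n+\Z e$ of $\prod_{n\geq1}\Z^n$, where $\Z^n$ is ordered lexicographically and $e_n$ is its least positive element.

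There are two sections of preliminaries. Section \ref{PreI} is used throughout, while section \ref{PreII} is needed only for Theorem B, whose two parts are proved in sections \ref{SCB} and \ref{Sgroups}.

\section{Preliminaries I}\label{PreI}

\noindent
Modules are right modules, and our general reference is \cite{PSL}. A non-zero module is \textbf{superdecomposable} if none of its direct summands is indecomposable. For a finitely generated ideal $A$ of a commutative ring, $A|x$ and $xA=0$ are the pp formulae which define $MA$ and the annihilator of $A$ in a module $M$.

\subsection*{The category of pp-pairs}
Let $\cA(R):=(\textnormal{mod-}R,\Ab)^{fp}$. This abelian category is equivalent to the category of pp-pairs \cite[\S10.2]{PSL}. Each module $M$ gives an exact functor $F\mapsto F(M)$ from $\cA(R)$ to $\End(M)$-modules, and hence to $R$-modules if $R$ is commutative. We write $L(F)$ for the lattice of subobjects of $F$. Thus $L(\varphi/\psi)=[\varphi\wedge\psi,\varphi]$, and $L(U)=\pp_R^1$ for the forgetful functor $U$.

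Passing to the quotient by a Serre subcategory $\cS$ replaces $L(F)$ by the quotient lattice in which $X\leq Y$ are identified if $Y/X\in\cS$. For a class $\cM$ of modules, $\cA_\cM$ denotes the quotient of $\cA(R)$ by the objects which vanish on $\cM$. The following facts can be found in \cite{Her}, \cite{Kra} and \cite[Ch.~12]{PSL}.

\begin{theorem}\label{functor}
Every Serre quotient of $\cA(R)$ is $\cA_\cC$ for a unique closed set $\cC\subseteq\Zg(R)$.
\begin{enumerate}
\item The sets $(F):=\{N\in\cC\mid F(N)\neq0\}$, for $F\in\cA_\cC$, are a basis of open sets of $\cC$. If $(F)\subseteq(G)$ then $F$ is in the Serre subcategory generated by $G$. So, if also $F\neq0$, then $F$ and $G$ have a common non-zero subquotient.
\item There is a locally coherent Grothendieck category $\cG$ with $\cG^{fp}\simeq\cA_\cC^{op}$ whose category of injective objects is equivalent to the category of pure-injective modules in the definable subcategory corresponding to $\cC$.
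\end{enumerate}
\end{theorem}

Restriction along a ring epimorphism $R\to S$ is a full embedding which preserves pure-injectivity and identifies $\Zg(S)$ with a closed subspace of $\Zg(R)$ \cite[5.5.3]{PSL}. If $R$ is commutative and $N\in\Zg(R)$, the elements of $R$ which do not act bijectively on $N$ form a prime ideal $\Att N$, and $N$ is a module over $R_{\Att N}$; see \cite[1.7]{Gre}.

\subsection*{Dimensions and ranks}
The \textbf{m-dimension} and the \textbf{breadth} of a modular lattice are defined by transfinitely collapsing, respectively, the two-element intervals and the totally ordered intervals \cite[Ch.~7]{PSL}. We apply these terms to an object $F$ through $L(F)$, and use the following facts from \cite[Ch.~7 and 13]{PSL}.

The objects of breadth less than $\alpha$ form a Serre subcategory. Modulo this subcategory, an object of breadth $\alpha$ has a finite filtration with uniserial factors. The objects which have breadth also form a Serre subcategory, and no non-zero object of the quotient has breadth. The last statement holds equally for m-dimension. A bounded modular lattice has m-dimension if and only if it contains no dense chain, that is, no copy of $(\mathbb{Q},\leq)$.

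\begin{theorem}[{\cite{Zie}, \cite[\S5.3, \S7.3]{PSL}}]\label{general}
If $\pp_R^1$ has m-dimension $\beta$ then it has breadth and $\Zg(R)$ has CB rank $\beta$. If $\pp_R^1$ has breadth then $R$ has no superdecomposable pure-injective module.
\end{theorem}

A space has CB rank exactly when it is scattered. We write $\rk x$ for the CB rank of a point. It can be computed in any open subspace containing $x$, and
\begin{equation}\label{rank}
\rk x=\min_W\ \sup\{\rk y+1\mid y\in W\setminus\{x\}\},
\end{equation}
where $W$ ranges over the neighbourhoods of $x$. If $\rk x$ is an ordinal then every neighbourhood of $x$ contains points of every smaller rank. The \textbf{natural sum} $\xi\oplus\eta$ is obtained by adding the coefficients of Cantor normal forms. It is the least ordinal greater than all $\xi'\oplus\eta$ and $\xi\oplus\eta'$ with $\xi'<\xi$ and $\eta'<\eta$. So, by \eqref{rank} and induction, $\rk(x,y)=\rk x\oplus\rk y$ in a product of scattered spaces.

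The \textbf{constructible topology} on $\Spec R$ has as a basis the sets $V(A)\setminus V(aR)$ with $A$ finitely generated and $a\in R$. It is compact and Hausdorff, and these sets are clopen.

\section{An Existence Theorem}

\noindent
In this section we give a criterion for the existence of superdecomposable pure-injective modules which does not depend on the cardinality of the ring.

\begin{definition}
An object $F$ of an abelian category is \textbf{thin} if there is a finite bound on those $n$ for which $F$ has a subquotient of the form $G^n$ with $G\neq0$.
\end{definition}

\begin{lemma}\label{thin}
\leavevmode
\begin{enumerate}
\item A thin object remains thin in every Serre quotient.
\item $L(F)$ is distributive if and only if $F$ has no subquotient $G^2$ with $G\neq0$.
\item If the $\End(M)$-modules $F(M)$, $M\in\cM$, have bounded finite length then $F$ is thin in $\cA_\cM$.
\end{enumerate}
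\end{lemma}
\begin{proof}
(1) Suppose that $G\notin\cS$ and that $G^n$ is a subquotient of $F$ modulo $\cS$. By the description of the morphisms in a Serre quotient, there are $Y\leq X\leq G^n$, with $Y$ and $G^n/X$ in $\cS$, such that $X/Y$ is a subquotient of $F$ in the original category. Let $X_0$ be the intersection of the preimages of $X$ under the $n$ inclusions $G\to G^n$. Let $Y_0$ be the sum of the images of $Y$ under the $n$ projections. Then $G/X_0$ and $Y_0$ are in $\cS$, so $H:=X_0/(X_0\cap Y_0)$ is non-zero. As $X_0^n\leq X$ and $Y\leq Y_0^n$, the object $H^n$ is a subquotient of $X/Y$, and hence of $F$.

(2) A modular lattice is non-distributive exactly when it contains three distinct elements with the same pairwise meets and the same pairwise joins. In $L(F)$, such a triple gives a subquotient $G\oplus G'$ in which $G$ and $G'$ have a common complement, so that $G\cong G'$. Conversely, the two summands and the diagonal of $G^2$ are such a triple.

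(3) If $G\neq0$ in $\cA_\cM$ then $G(M)\neq0$ for some $M\in\cM$, and evaluation at $M$ is exact.
\end{proof}

We will call a ring $R$ \textbf{branching} if it has a superdecomposable pure-injective module and $\Zg(R)$ does not have CB rank. If a quotient or a localisation of $R$ is branching then so is $R$.

\begin{theorem}\label{criterion}
Let $R$ be any ring. If some Serre quotient of $\cA(R)$ contains a thin object which does not have breadth then $R$ is branching.
\end{theorem}
\begin{proof}
Factor out, in addition, all objects which have breadth. We obtain a category $\cA_\cC$ with no non-zero uniserial object and, by \ref{thin}(1), with a non-zero thin object $F$. Choose a subquotient $G^n$ of $F$ with $G\neq0$ and $n$ maximal. Then $G$ has no subquotient $H^2$ with $H\neq0$. So $L(G)$ is distributive, and none of its non-trivial intervals is a chain.

Regard $G$ as an object of the category $\cG$ of \ref{functor}(2). Its lattice of finitely generated subobjects is $L(G)^{op}$. Every subobject is a directed union of finitely generated ones, so the lattice of all subobjects is distributive too. We choose finitely generated subobjects $A_s<B_s$ of $G$ for all finite binary words $s$. Start with $A_\emptyset:=0$ and $B_\emptyset:=G$. Given $A_s<B_s$, take incomparable $B_{s0},B_{s1}$ between them and put
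\[A_{s0}=A_{s1}:=B_{s0}\cap B_{s1}.\]

We claim that $\sum_tA_t$ contains no $B_s$. Otherwise $B_s\leq\sum_{|t|\leq l}A_t$ for some $l\geq|s|$ and, extending $s$, we may assume $|s|=l$. Let $|t|\leq l$. If $t$ is an initial segment of $s$ then $A_t\leq A_s$. If not, and $u$ is the longest common initial segment of $s$ and $t$, then $B_s\cap A_t\leq B_{u0}\cap B_{u1}\leq A_s$. Distributivity now gives $B_s\leq A_s$, a contradiction.

Since the $B_s$ are finitely generated, Zorn's lemma provides a subobject $K\geq\sum_tA_t$ which is maximal among those containing no $B_s$. Every non-zero subobject of $G/K$ contains the image of some $B_s$, and so contains the non-zero images of $B_{s0}$ and $B_{s1}$. These meet trivially, because
\[(B_{s0}+K)\cap(B_{s1}+K)=A_{s0}+K=K.\]
Thus $G/K$ is non-zero and has no uniform subobject. Its injective hull has no indecomposable summand, and corresponds to a superdecomposable pure-injective $R$-module.

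Finally, working in $\cA_\cC$ again, we show that the non-empty space $(G)$ has no isolated point. Suppose that $N$ is one. By \ref{functor}(1), $G$ has a subquotient $H$ with $(H)=\{N\}$. As $H$ is not uniserial, it has a subquotient $H_0\oplus H_1$ with both summands non-zero. Then $(H_0)=(H_1)$, so $H_0$ and $H_1$ have a common non-zero subquotient. Its square is a subquotient of $G$, a contradiction.
\end{proof}

\begin{cor}
Let $R$ be any ring such that $\pp_R^1$ is distributive. Then $R$ has a superdecomposable pure-injective module if and only if $\pp_R^1$ does not have breadth.
\end{cor}

The next lemma is how we will show that objects do not have breadth.

\begin{lemma}\label{split}
Let $\mathcal{H}$ be a family of non-zero objects of an abelian category, each of which has a subquotient that is a direct sum of two members of $\mathcal{H}$. Then no member of $\mathcal{H}$ has breadth.
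\end{lemma}
\begin{proof}
Otherwise, choose $H\in\mathcal{H}$ of least breadth $\alpha$ and factor out the objects of breadth less than $\alpha$. All members of $\mathcal{H}$ stay non-zero, and $H$ acquires a filtration with, say, $n$ uniserial factors. Every subquotient of $H$ then has uniform dimension at most $n$. But for every $r$, some subquotient of $H$ is a direct sum of $2^r$ members of $\mathcal{H}$.
\end{proof}

\begin{definition}
A \textbf{Cantor family} over a commutative ring $R$ consists of modules $M_w$ indexed by the binary sequences $w=(w_1,w_2,\ldots)$, an object $F\in\cA(R)$, and subobjects $F_s\leq F$ indexed by the finite binary words, such that
\begin{enumerate}[(i)]
\item the $R$-modules $F(M_w)$ are non-zero and of bounded finite length, and
\item $F_s(M_w)=F(M_w)$ if $s$ is an initial segment of $w$, and $F_s(M_w)=0$ otherwise.
\end{enumerate}
\end{definition}

\begin{cor}\label{cantor}
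A commutative ring with a Cantor family is branching.
\end{cor}
\begin{proof}
Let $\cM$ consist of the $M_w$. In $\cA_\cM$, the object $F=F_\emptyset$ is thin by \ref{thin}(3), and $F_s=F_{s0}\oplus F_{s1}\neq0$ for all $s$. Apply \ref{split} and \ref{criterion}.
\end{proof}

\section{Superdecomposable pure-injective modules over commutative rings}\label{Ssuper}

\noindent
From now on all rings are commutative. In this section we show that a ring which fails condition (5) of Theorem A is branching.

\begin{proposition}\label{notscattered}
If $\Spec R$ is not scattered in the constructible topology then $R$ is branching.
\end{proposition}
\begin{proof}
Let $Z$ be a non-empty subspace without isolated points, and let $\cM$ consist of the residue fields $k(\p)$ with $\p\in Z$. By \ref{thin}(3), $U$ is thin in $\cA_\cM$. For a basic set $W=V(A)\setminus V(aR)$, the formula $xA=0\wedge a|x$ defines all of $k(\p)$ if $\p\in W$, and $0$ otherwise. Each basic set meeting $Z$ contains two disjoint basic sets meeting $Z$. So \ref{split} applies to the corresponding subobjects of $U$, and the result follows from \ref{criterion}.
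\end{proof}

For the rest of the section, $(R,\m,k)$ is a local ring. We begin with a version of a standard construction from proofs of wildness; compare \cite{KL}.

\begin{lemma}\label{interpret}
Let $J\lhd R$ and $a_0,\ldots,a_n\in R$ be such that $\sum a_ir_i=0$ if and only if all $r_i$ are in $J$. Let $L$ be an $R/J$-module with endomorphisms $T_1,\ldots,T_n$. There is an $R$-module $M$ and an isomorphism $Ma_0\cong L$ under which the graph of $T_i$ is defined by $\exists z\,(x=za_0\wedge y=za_i)$.
\end{lemma}
\begin{proof}
Take a surjection $\pi:P\to L$ from a free $R$-module and put $T_0:=1$. By hypothesis, there is a well-defined homomorphism $h:\sum_iPa_i\to L$ with $h(za_i)=\pi(z)T_i$. It maps $Pa_0$ onto $L$. Take $M:=P/\ker h$.
\end{proof}

So pp formulae about $(L,T_1,\ldots,T_n)$ translate into pp formulae about $M$, and the translation does not depend on $L$.

\begin{lemma}\label{three}
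If some finitely generated ideal $I$ of $R$ needs at least three generators then $R$ has a Cantor family.
\end{lemma}
\begin{proof}
Passing to $R/I\m$, we may apply \ref{interpret} with $J=\m$ and $n=2$. Let $L_w$ have $k$-basis $e_0,e_1,\ldots$, with $e_0T_1=e_0T_2=0$ and, for $i\geq1$, $e_iT_1=e_{i-1}$ and $e_iT_2=w_ie_i$. The formula $xT_1=0$ defines $ke_0$. Its conjunction with
\[\bigwedge_{i=1}^{|s|}\exists y\,(yT_1^i=x\wedge yT_2=s_iy)\]
defines $ke_0$ if $s$ is an initial segment of $w$, and $0$ otherwise.
\end{proof}

\begin{proposition}\label{principal}
If $\m$ is principal and $R$ is not a valuation ring then $R$ is branching.
\end{proposition}
\begin{proof}
Let $\m=tR$ and let $aR,bR$ be incomparable. The images of $a$ and $b$ in $(a,b)/(a,b)\m$ are then linearly independent. An element outside $\bigcap_nt^nR$ is a unit multiple of a power of $t$, and so generates an ideal comparable with every principal ideal. Hence $a,b\in\bigcap_nt^nR$, and $t$ is not nilpotent. Write $a=a_0t^2$ and $b=a_1t^2$.

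Suppose that $a_0r_0+a_1r_1\in(at,bt)$ with $r_0,r_1$ not both in $t^3R$. Write $r_j=t^ir_j'$ where $i\leq2$ and one of $r_0',r_1'$ is a unit. Multiplying by $t^{2-i}$ gives $ar_0'+br_1'\in(a,b)\m$, a contradiction. So \ref{interpret} applies to $R/(at,bt)$, with $n=1$ and $J$ generated by $t^3$.

The local ring $S:=R[T]/(t,T)^3$ has residue field $k$, and its ideal $(t^2,tT,T^2)$ needs three generators. By \ref{three}, $S$ has a Cantor family. An $S$-module is an $R/t^3R$-module with an endomorphism, and has the same length over $R$ as over $S$. So \ref{interpret} turns this family into a Cantor family over $R$.
\end{proof}

The two chains of formulae in the next proof are those used for valuation domains in \cite{ZieNote}. Here $\pp_R^1$ need not be distributive, so we restrict to cyclic modules.

\begin{proposition}\label{notfg}
If $\m$ is not finitely generated then $R$ is branching.
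\end{proposition}
\begin{proof}
By \ref{three}, we may assume that all finitely generated ideals are $2$-generated. Then $\dim\m/\m^2\leq2$, so $\m=I+\m^2$ with $I$ finitely generated. Passing to $R/I$, we may further assume $\m=\m^2\neq0$.

Let $\cM$ be the class of cyclic modules. If $G\neq0$ and $G^n$ is a subquotient of $U$ in $\cA_\cM$ then, evaluating at a suitable $M\in\cM$, we see that $k^n$ is a subquotient of $R$. Hence $n\leq2$, and $U$ is thin. By \ref{criterion}, it remains to show that $U$ does not have breadth in $\cA_\cM$.

For finitely generated ideals $A,B,C$ with $C\subseteq\m$ and $ABC^2\neq0$, put
\[H(A,B,C):=(A|x\wedge xBC=0)\,/\,(AC|x+xB=0).\]
Such triples exist because $\m^2\neq0$. This pair is non-zero on $M=R/ABC$. Indeed, the numerator contains $MA$, the denominator is annihilated by $B$, and $MAB\neq0$ by Nakayama's lemma.

Choose a finitely generated ideal $D\subseteq\m$ with $C\subseteq D^2$. Both $(A,B,D)$ and $(AD,BD,D)$ are again triples of the above kind. Let $\sigma_0\geq\sigma_1\geq\sigma_2\geq\sigma_3$ express divisibility by $A,AD,AD^2,AC$, and let $\tau_0\leq\tau_1\leq\tau_2\leq\tau_3$ express annihilation by $B,BD,BD^2,BC$. Put
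\[\psi:=\sigma_3+\tau_0,\qquad\theta_0:=\psi+(\sigma_0\wedge\tau_1),\qquad\theta_1:=\psi+(\sigma_1\wedge\tau_2).\]
Then $\theta_0/\psi$ and $\theta_1/\psi$ are subobjects of $(\psi+(\sigma_0\wedge\tau_3))/\psi\cong H(A,B,C)$. Two chains in a modular lattice generate a distributive sublattice, so $\chi:=\theta_0\wedge\theta_1$ equals $\psi+(\sigma_1\wedge\tau_1)$. Since $\chi\leq\sigma_1+\tau_0$, the object $\theta_0/\chi$ maps onto $H(A,B,D)$. Since $\chi\leq\sigma_2+\tau_1$, the object $\theta_1/\chi$ maps onto $H(AD,BD,D)$. So the direct sum of these two objects is a subquotient of $H(A,B,C)$, and \ref{split} applies.
\end{proof}

Two kinds of Artinian ring remain. For the first we use string modules and the lexicographic orders on their left and right words. These orders were used by Puninski \cite{PunStr} for string algebras; see also \cite{PunConc}, where a superdecomposable pure-injective module over a string algebra is constructed explicitly. We get thinness by arranging that one subword occurs exactly once.

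\begin{lemma}\label{string}
Suppose that $\m=(a,b)$, $b\notin\m^2$, $b\m=0$, $a^2\neq0$ and $\m^3=0$. Then $R$ has a Cantor family.
\end{lemma}
\begin{proof}
Given $w$, define $n_i\in\{1,2\}$ for $i\in\Z$ by
\begin{align*}
(n_0,n_1,n_2,\ldots)&:=(2,2,1,1+w_1,1,1+w_2,\ldots),\\
(n_{-1},n_{-2},\ldots)&:=(1,1+w_1,1,1+w_2,\ldots).
\end{align*}
Let $e_i$ be the canonical generator of $R/a^{n_i+1}R$. The elements $e_ia^{n_i}$ and $e_ib$ are a basis of its socle. Let $M_w$ be the direct sum of these modules modulo the relations $e_ib=e_{i+1}a^{n_{i+1}}$. The elements $v_i:=e_ia^{n_i}$ form a $k$-basis of $M_wb$.

For $c\in\{1,2\}$, let $\rho_c(x,y)$ be $\exists z\,(za^{c+1}=0\wedge x=za^c\wedge y=zb)$. Writing $z=\sum e_ir_i$, we see that $\rho_c(M_w)$ is spanned by
\[(v_i,v_{i+1})\text{ for }n_i=c,\qquad(v_i,0)\text{ for }n_i>c,\qquad(0,v_{i+1})\text{ for }n_i<c.\]
For $S\subseteq\Z$, write $\langle S\rangle$ for the span of the $v_i$ with $i\in S$. The preimage and the image of $\langle S\rangle$ under the relation $\rho_c$ are respectively
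\[\langle\{i\mid n_i>c,\text{ or }n_i=c\text{ and }i+1\in S\}\rangle,\qquad
\langle\{i+1\mid n_i<c,\text{ or }n_i=c\text{ and }i\in S\}\rangle.\]
Start from $\langle\Z\rangle=M_wb$ and iterate. For each word $\bar c\in\{1,2\}^l$ we obtain pp formulae $\varphi_{\bar c}$ and $\psi_{\bar c}$, independent of $w$, which define
\[\langle\{i\mid(n_i,\ldots,n_{i+l-1})\geq\bar c\}\rangle\quad\text{and}\quad\langle\{i\mid(n_{i-1},\ldots,n_{i-l})\leq\bar c\}\rangle,\]
the order being lexicographic. The formula $F:=\varphi_{(2,2)}$ defines $kv_0$. For a binary word $s$ of length $l$, let $\bar c:=(1,1+s_1,\ldots,1,1+s_l)$ and $F_s:=F\wedge\varphi_{(2,2,\bar c)}\wedge\psi_{\bar c}$. Then $v_0\in F_s(M_w)$ exactly when $(w_1,\ldots,w_l)$ is both at least $s$ and at most $s$.
\end{proof}

The second kind is typified by $k+tE+t^2E\subseteq E[t]/(t^3)$, where $E/k$ is a quadratic field extension. The extension may be inseparable, and $R$ need not contain a field.

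\begin{lemma}\label{aniso}
Suppose that $\m^3=0$, that $\dim\m/\m^2=\dim\m^2=2$, and that $r\m=\m^2$ for all $r\in\m\setminus\m^2$. Then $R$ has a Cantor family.
\end{lemma}
\begin{proof}
\textbf{Step 1: reduction to linear algebra.}
Let $\m=(a,b)$. Multiplication by any $r\in\m\setminus\m^2$ is a bijection $\m/\m^2\to\m^2$. So $a^2,ab$ is a basis of $\m^2$, and $b^2=\lambda ab+\mu a^2$ with $\lambda,\mu\in k$. A factorisation of $X^2-\lambda X-\mu$ over $k$ would give two elements of $\m\setminus\m^2$ with product zero. Hence a root $\theta$ of this polynomial generates a quadratic extension $E$ of $k$. Identify $\m/\m^2$ with $E$ by $a\mapsto1$, $b\mapsto\theta$, and $\m^2$ with $E$ by $a^2\mapsto1$, $ab\mapsto\theta$. The product $\m/\m^2\times\m/\m^2\to\m^2$ becomes the product of $E$.

Let $T$ be a $k$-space and let $K_1,K_2$ be $k$-subspaces of $T\otimes_kE$ with $EK_1\subseteq K_2$. Take a free module $P$ with $P/P\m=T$, so that $P\m/P\m^2$ and $P\m^2$ are both identified with $T\otimes E$. Let $K\leq P\m$ be generated by $K_2\subseteq P\m^2$ and by lifts of a basis of $K_1\subseteq P\m/P\m^2$. A combination of these lifts lies in $P\m^2$ only if its coefficients are in $\m$, and it then lies in $EK_1$. So $K\cap P\m^2=K_2$.

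Put $M:=P/K$. The map $(x,y)\mapsto\bar x\otimes1+\bar y\otimes\theta$ identifies $(M/M\m)^2$ with $T\otimes E$. Under it, $\theta$ acts by a fixed matrix, $K_1$ is defined by $\m^2|(xa+yb)$, and $K_2$ is defined by $xa^2+yab=0$. Thus $Z:=(T\otimes E)/EK_1$ is the value at $M$ of a fixed pp-pair.

We will choose $T,K_1,K_2$, and hence $M=M_w$, for each $w$. Call a $k$-subspace of $Z$, given for each $w$, \emph{definable} if it is defined by a pp formula independent of $w$. Sums and intersections of definable subspaces are definable. If $W$ is definable then so are its $E$-span $EW=W+\theta W$ and its largest $E$-subspace $W^\circ=W\cap\theta W$.

\smallskip\noindent
\textbf{Step 2: the modules.}
Label the integers by $n_0:=0$, $n_1:=1$, $n_{-1}:=2$ and
\[n_{j+1}:=2j+1+w_j,\qquad n_{-j-1}:=2j+2-w_j\qquad(j\geq1).\]
The labels increase strictly as we move away from $0$ in either direction. Let $T_j$ be the space of pairs of polynomials in $k[X]$ of degree at most $n_j$, and let $T:=\bigoplus_{j\in\Z}T_j$. Let $K_1$ be spanned by the elements $fX\otimes1-f\otimes\theta$, where $f\in T_j$ has degree less than $n_j$. Evaluation at $X=\theta$ gives $Z=\bigoplus_jZ_j$ with $Z_j=E^2$.

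For $c\geq0$, let $A_c$ be the image in $Z$ of the set of $f_0\otimes1$ for which there are $f_1,\ldots,f_c\in T$ with $f_{i+1}\otimes1-f_i\otimes\theta\in K_1$ for all $i<c$. This subspace is definable. The condition says that the $j$th component of $f_0$ has degree at most $n_j-c$, for each $j$. Hence
\[A_c=\bigoplus_{n_j>c}Z_j\oplus\bigoplus_{n_j=c}k^2\qquad\text{and}\qquad EA_c=\bigoplus_{n_j\geq c}Z_j.\]

Write $Z_j=Z_j^-\oplus Z_j^+$, where $Z_j^-:=E(1,\theta)$ and $Z_j^+:=E(1,\theta+1)$. The subspace $k^2$ is a $k$-complement to each of these lines, and $(k^2)^\circ=0$. Transporting it by an $E$-isomorphism, choose a $k$-subspace $B_j\subseteq Z_j^+\oplus Z_{j+1}^-$ which is a complement to both summands and has $B_j^\circ=0$. Let $K_2$ be the preimage of $B:=\bigoplus_jB_j$. This defines $M_w$, and $B$ is definable.

\smallskip\noindent
\textbf{Step 3: the formulae.}
For $S\subseteq\Z$, put $Z(S):=\bigoplus_{j\in S}Z_j$ and $\widehat Z(S):=(B+Z(S))^\circ$. Computing in each summand $Z_j^+\oplus Z_{j+1}^-$, we find that $\widehat Z(S)$ is the sum of those for which $j\in S$ or $j+1\in S$. Computing next in each $Z_j$, we find that $(A_c+\widehat Z(S))^\circ\cap EA_c=Z(\Phi_cS)$, where
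\[\Phi_cS:=\{j\mid n_j>c,\text{ or }n_j=c\text{ and }S\cap\{j-1,j,j+1\}\neq\emptyset\}.\]
For $1\leq c_0<\cdots<c_l$, put $S(\bar c):=\Phi_{c_0}\cdots\Phi_{c_{l-1}}\{j\mid n_j\geq c_l\}$. Then $Z(S(\bar c))$ is definable and all elements of $S(\bar c)$ have label at least $c_0$. In particular $0\notin S(\bar c)$.

A non-zero $j$ is in $S(\bar c)$ if and only if the word of $l+1$ labels which starts at $j$ and moves away from $0$ is lexicographically at least $\bar c$. This follows by induction on $l$: if $n_j=c_0$, then $j$ and its inner neighbour have labels less than $c_1$, so only its outer neighbour can lie in $S(c_1,\ldots,c_l)$.

For a binary word $s$ of length $l$, let
\[S:=S(1,3+s_1,\ldots,2l+1+s_l),\qquad S':=S(2,4-s_1,\ldots,2l+2-s_l).\]
Then $-1\in S$ and $1\notin S'$. Moreover, $1\in S$ if and only if $(w_1,\ldots,w_l)\geq s$, and $-1\in S'$ if and only if $(w_1,\ldots,w_l)\leq s$. The definable subspaces
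\[E(A_0\cap\widehat Z(S))\qquad\text{and}\qquad(A_0+\widehat Z(S'))^\circ\]
are direct sums of their components in the $Z_j$. The component of the first in $Z_0$ is $Z_0$ if $1\in S$, and $0$ otherwise. That of the second is $Z_0$ if $-1\in S'$, and $0$ otherwise. Let $F$ be the pp-pair defining $Z/EA_1\cong Z_0$, which has length $4$. Let $F_s$ define the image in it of the intersection of these two subspaces. This is a Cantor family.
\end{proof}

\begin{theorem}\label{local}
A local ring which is not branching is a valuation ring with principal maximal ideal or a Kronecker ring.
\end{theorem}
\begin{proof}
By \ref{cantor}, \ref{three}, \ref{principal} and \ref{notfg}, we may assume that $\m$ is minimally generated by two elements. If $\m^2=0$ we are done, so suppose $\m^2\neq0$. Then $\m^2\neq\m^3$.

Suppose that $b\m+\m^3\neq\m^2$ for some $b\in\m\setminus\m^2$. Choose an ideal $J$ with $b\m+\m^3\subseteq J\subseteq\m^2$ and $\m^2/J\cong k$. Then \ref{string} applies to $R/J$, a contradiction. So, by Nakayama's lemma, $b\m=\m^2$ for all $b\in\m\setminus\m^2$. In particular $\dim\m^2/\m^3\leq2$, and equality is excluded by applying \ref{aniso} to $R/\m^3$.

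Thus $\dim\m^2/\m^3=1$, and there are $a,b\in\m\setminus\m^2$ with $ab\in\m^3$. Then $\m^3=ab\m\subseteq\m^4$, so $\m^3=0$. Hence $R$ has length $4$ and its socle is the simple ideal $\m^2$.
\end{proof}

\section{Existence of m-dimension}\label{Smdim}

\noindent
We now prove that (5) implies (2) in Theorem A. The two local cases are essentially known; see \cite{PunKG} for valuation rings and \cite{Gei} for the Kronecker algebra. We give short deductions of the forms we need, and then pass from local to global.

\begin{lemma}\label{valuation}
Let $R$ be a valuation ring such that $\q R_\q$ is principal for all prime ideals $\q$. Then $\pp_R^1$ has m-dimension.
\end{lemma}
\begin{proof}
Call an interval in the chain of principal ideals \emph{large} if it contains a dense chain, and suppose that $[0,R]$ is large. Let $\q$ be the ideal of those $r$ for which $[rR,R]$ is large. Multiplication by $r$ maps $[sR,R]$ monotonically onto $[rsR,rR]$, so $\q$ is prime. Each $c\in\q$ can be written $c=ab$ with both $[cR,aR]$ and $[aR,R]$ large, and then $a,b\in\q$. So $\q=\q^2$, and $\q R_\q=0$ by Nakayama's lemma. On the other hand, taking $c=0$ gives $a\in\q$ with $[0,aR]$ large. Then $as\neq0$ for all $s\notin\q$, a contradiction.

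The lattice $\pp_R^1$ is distributive and is generated by the two chains $\{a|x\}$ and $\{xa=0\}$ \cite[1.5, 2.3]{Gre}. We have shown that neither contains a dense chain, so the Boolean algebra generated by each is superatomic. Finite free products and quotients of superatomic Boolean algebras are superatomic, and such algebras contain no dense chain; see \cite[\S17]{Kop}. So the Boolean envelope of $\pp_R^1$, and hence $\pp_R^1$ itself, contains no dense chain.
\end{proof}

\begin{lemma}\label{kronecker}
If $R$ is a Kronecker ring then $\pp_R^1$ has m-dimension.
\end{lemma}
\begin{proof}
Suppose first that $\m^2=0$. Let $\Lambda$ be the path algebra over $k$ of the Kronecker quiver. By \cite{Gei}, $\pp^1_\Lambda$ has m-dimension. Two generators of $\m$ give the standard functor $H:M\mapsto(M/M\m\rightrightarrows M\m)$ from mod-$R$ to mod-$\Lambda$, which is full \cite[X.2]{ARS}.

Let $\varphi,\varphi'\in\pp_R^1$ have free realisations $(M,u)$ and $(M',u')$. Then $\varphi'\leq\varphi$ if and only if some homomorphism $M\to M'$ takes $u$ to $u'$. If $\varphi,\varphi'\leq\m|x$, this holds if and only if some homomorphism $HM\to HM'$ takes $u$ to $u'$. If $\varphi,\varphi'\geq\m|x$, it holds if and only if some homomorphism $HM\to HM'$ takes $u+M\m$ to $u'+M'\m$, because $M'\m\subseteq\varphi(M')$. So the intervals below and above $\m|x$ embed into $\pp^1_\Lambda$ as ordered sets. Hence both have m-dimension, and so does $\pp_R^1$.

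Now suppose that $R$ is Gorenstein of length $4$. It is self-injective with simple socle $\m^2$, so each finitely generated module is the direct sum of a free module and an $R/\m^2$-module. Hence $\pp_R^1$ embeds into the product of $\pp^1_{R/\m^2}$ and the lattice of ideals of $R$, which has finite length.
\end{proof}

\begin{proposition}\label{global}
Suppose that $\Spec R$ is scattered in the constructible topology and that, for each prime ideal $\p$, the ideal $\p R_\p$ is finitely generated and $\pp^1_{R_\p}$ has m-dimension. Then $\pp_R^1$ has m-dimension.
\end{proposition}
\begin{proof}
Suppose not. The quotient of $\cA(R)$ by the objects with m-dimension is $\cA_\cC$ for some closed set $\cC\neq\emptyset$. Let $Z$ be the constructible closure of $\{\Att N\mid N\in\cC\}$. We claim that $Z\cap V(A)$ is a single point for some finitely generated ideal $A$.

Assume otherwise, and consider any non-empty set $Z\cap V(A)$. It is constructibly closed, hence closed under unions of chains, so each of its elements lies below a maximal one. Suppose it has only one maximal element $\q$. Choosing a finitely generated $B\subseteq\q$ with $BR_\q=\q R_\q$ gives $Z\cap V(A+B)=\{\q\}$, contrary to assumption. So it has distinct maximal elements $\q_0,\q_1$, and no member of $Z$ contains $\q_0+\q_1$. By compactness, there are finitely generated ideals $A_i$ with $A\subseteq A_i\subseteq\q_i$ and $Z\cap V(A_0)\cap V(A_1)=\emptyset$. Thus each non-empty clopen set $Z\cap V(A)$ contains two disjoint such sets. Iterating, we get a closed subspace of $Z$ which maps continuously onto the Cantor set. This is impossible for a scattered compact Hausdorff space, and the claim follows.

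Let $Z\cap V(A)=\{\p\}$. The set $\mathcal{O}:=\{N\in\cC\mid A\subseteq\Att N\}$ is non-empty, since $V(A)$ is constructibly open, and it consists of $R_\p$-modules. It is open in $\cC$, because $a\in\Att N$ if and only if $N\in(xa=0/x=0)\cup(x=x/a|x)$. Choose $\psi\leq\varphi$ in $\pp_R^1$ with $\emptyset\neq(\varphi/\psi)\subseteq\mathcal{O}$ in $\cC$. Two formulae in $[\psi,\varphi]$ which agree on all $R_\p$-modules agree on all of $\cC$. So the subobject lattice of $\varphi/\psi$ in $\cA_\cC$ is a quotient of an interval of $\pp^1_{R_\p}$. This gives a non-zero object of $\cA_\cC$ with m-dimension, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
By \ref{general}, (2)$\Rightarrow$(1)$\Rightarrow$(4) and (2)$\Rightarrow$(3). If (3) or (4) holds then neither $R$ nor any $R_\p$ is branching, so (5) holds by \ref{notscattered} and \ref{local}. Assume (5). If $R_\p$ is a valuation ring then so are its localisations at prime ideals, and by (5) these have principal maximal ideals. So each $\pp^1_{R_\p}$ has m-dimension by \ref{valuation} or \ref{kronecker}, and (2) follows from \ref{global}.
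\end{proof}

\begin{cor}\label{noeth}
A commutative Noetherian ring satisfies the conditions of Theorem A if and only if it is a finite product of Dedekind domains, Artinian valuation rings and Kronecker rings.
\end{cor}
\begin{proof}
Such a product satisfies (5). Conversely, under (5), each $R_\p$ is Artinian or a discrete valuation domain. So the minimal primes are pairwise comaximal, and $R$ is a finite product of rings with one minimal prime. Each factor is Artinian local or Dedekind.
\end{proof}

\section{Preliminaries II}\label{PreII}

\noindent
Let $R$ be a Pr\"ufer domain. Its \textbf{value group} $\Gamma(R)$ is the lattice ordered abelian group ($\ell$-group) of non-zero finitely generated fractional ideals under reverse inclusion. For $N\in\Zg(R)$, $\Ass N$ and $\Div N$ are the sets of elements of $R$ whose action on $N$ is not injective, respectively not surjective.

A proper ideal $I$ is \textbf{weakly prime} if, for finitely generated ideals $A,B$, the inclusion $A\cap B\subseteq I$ forces $A\subseteq I$ or $B\subseteq I$. In that case $I^\#:=\bigcup_{r\notin I}(I:r)$ is a prime ideal, and it contains $(I:A)$ whenever $A\nsubseteq I$. A pair $(I,J)$ of weakly prime ideals is \textbf{admissible} if $I^\#$ and $J^\#$ are comparable. We collect what we need from \cite{Gre}.

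\begin{theorem}\label{gregory}
Let $R$ be a Pr\"ufer domain.
\begin{enumerate}
\item \cite[1.12, 1.14]{Gre} If $I$ is weakly prime then $I=IR_{I^\#}\cap R$. If $\p$ is prime and $A\neq0$ is finitely generated then $I:=\p AR_\p\cap R$ is weakly prime and $I^\#=\p$.
\item \cite[2.12, 7.6]{Gre} Each admissible pair determines a point $N(I,J)\in\Zg(R)$, and all points arise in this way. We have $\Ass N(I,J)=I^\#$ and $\Div N(I,J)=J^\#$.
\item \cite[2.8, 2.16]{Gre} The sets
\[W(A,B,C,D):=\{N(I,J)\mid D\subseteq I,\ A\nsubseteq I,\ B\subseteq J,\ C\nsubseteq J\},\]
where $A,B,C,D$ are finitely generated ideals and $A,C\neq0$, are a basis of open sets of $\Zg(R)$.
\item \cite[6.8, 7.8]{Gre} If $\pp_R^1$ has breadth $\alpha$ then $\alpha$ is the m-dimension of $\Gamma(R)^+_\infty$ and the CB rank of $0$ in $\Spec^*R$.
\end{enumerate}
\end{theorem}

The last assertion is stated in \cite{Gre} for B\'ezout domains. It holds for Pr\"ufer domains because $\Spec^*R$ depends only on $\Gamma(R)$ \cite[1.15]{Gre} and, by the Jaffard-Kaplansky-Ohm theorem \cite[1.16]{Gre}, every $\ell$-group is the value group of a B\'ezout domain.

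A convex $\ell$-subgroup $P$ of $\Gamma$ is \textbf{prime} if $\Gamma/P$ is totally ordered. We allow $P=\Gamma$. For a B\'ezout domain with value group $\Gamma$, the map sending $\p$ to the kernel of $\Gamma\to\Gamma(R_\p)$ is an inclusion reversing bijection from prime ideals to prime subgroups; see \cite[Ch.~11]{AF}. It takes $0$ to $\Gamma$, and it takes the proper basic open sets of $\Spec^*R$ to the sets $V(g):=\{P\mid g\notin P\}$ with $g\in\Gamma^+$. A prime subgroup of a product of two $\ell$-groups contains one of the factors.

\section{Calculating the Cantor-Bendixson rank}\label{SCB}

\noindent
In this section $R$ is a Pr\"ufer domain satisfying the conditions of Theorem A. Put $X:=\Spec^*R$ and let $Y\subseteq X\times X$ be the subspace of comparable pairs. The last paragraph of the next proof uses the argument of \cite[7.10]{Gre}. It is the openness of the map which gives exact ranks rather than upper bounds.

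\begin{proposition}\label{open}
The map $\pi:\Zg(R)\to Y$, $N\mapsto(\Ass N,\Div N)$, is continuous, open and surjective, and its fibres are discrete.
\end{proposition}
\begin{proof}
The conditions $a\in\Ass N$ and $a\in\Div N$ define the open sets $(xa=0/x=0)$ and $(x=x/a|x)$, so $\pi$ is continuous. We claim that
\[\pi(W(A,B,C,D))=Y\cap\big(V(D:A)\times V(B:C)\big).\]
If $D\subseteq I$ and $A\nsubseteq I$ then $(D:A)\subseteq(I:A)\subseteq I^\#$. Conversely, let $\p\supseteq(D:A)$. Then $DR_\p\subsetneq AR_\p$, so $I:=\p AR_\p\cap R$ contains $D$ but not $A$, and $I^\#=\p$. The same applies in the second coordinate, and the claim follows. The ideal $(D:A)=R\cap DA^{-1}$ is finitely generated, as is $(B:C)$, so $\pi$ is open. Taking $A=C=R$ and $B=D=0$ shows that it is surjective.

Let $N=N(I,J)$ and $\p=I^\#$. By Theorem A, $\p R_\p=cR_\p$ for some $c\in\p$. Choose $a\notin I$ with $ac\in I$. If $I'$ is weakly prime with $(I')^\#=\p$, $a\notin I'$ and $ac\in I'$, then $acR_\p\subseteq I'R_\p\subsetneq aR_\p$. So $I'R_\p=acR_\p=IR_\p$, and $I'=I$. Choose $b,d$ for $J$ in the same way. Then $W(aR,bdR,bR,acR)$ meets the fibre through $N$ in $N$ alone.
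\end{proof}

\begin{proof}[Proof of Theorem B(1)]
Under a continuous open map with discrete fibres, a point is isolated if and only if its image is. For any subspace $Y_0\subseteq Y$, the restriction $\pi^{-1}(Y_0)\to Y_0$ is again such a map. By induction, the CB derivatives satisfy $\Zg(R)^{(\xi)}=\pi^{-1}(Y^{(\xi)})$ for all ordinals $\xi$. The only neighbourhood of $(0,0)$ is $Y$, so $(0,0)$ is the point of greatest rank. Now apply \ref{general}.
\end{proof}

We recover the bounds of \cite[7.14]{Gre}, with a sharpening at successors.

\begin{cor}\label{bounds}
If $\pp_R^1$ has breadth $\alpha$ and m-dimension $\beta$ then $\alpha\leq\beta\leq\alpha\oplus\alpha$. If $\alpha$ is a successor then $\beta>\alpha$.
\end{cor}
\begin{proof}
The space $Y$ contains the diagonal copy of $X$ and is contained in $X\times X$. With \ref{gregory}(4), this gives the inequalities. If $\alpha=\xi+1$, take $\p\neq0$ of rank $\xi$. Every neighbourhood of $(\p,0)$ contains $(\p,\p)$, so $\xi\leq\rk(\p,\p)<\rk(\p,0)<\rk(0,0)$.
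\end{proof}

\section{Lattice ordered abelian groups with prescribed ranks}\label{Sgroups}

\noindent
We finish by showing that \ref{bounds} is the only constraint. For an $\ell$-group $\Gamma$, let $X(\Gamma)$ and $Y(\Gamma)$ be the spaces $X$ and $Y$ of a B\'ezout domain with value group $\Gamma$. We identify prime ideals with prime subgroups, but continue to write $0$ for the zero ideal. Put $X^\bullet(\Gamma):=X(\Gamma)\setminus\{0\}$ and $Y^\bullet(\Gamma):=Y(\Gamma)\setminus\{(0,0)\}$. These subspaces are open.

Call $\Gamma$ \textbf{ranked} if $X(\Gamma)$ is scattered and $\Gamma/P$ has a least positive element for each proper prime subgroup $P$. A B\'ezout domain with such a value group satisfies condition (5) of Theorem A, since the constructible topology refines that of $X(\Gamma)$. By \ref{gregory}(4), Theorem B(1) and \eqref{rank}, the breadth and m-dimension of its pp-$1$-lattice are
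\[\alpha(\Gamma):=\sup\{\rk x+1\mid x\in X^\bullet(\Gamma)\}\quad\text{and}\quad\beta(\Gamma):=\sup\{\rk y+1\mid y\in Y^\bullet(\Gamma)\}.\]

For an ordinal $\eta$, let $T_\eta:=\bigoplus_{\xi<\eta}\Z$, totally ordered by the sign of the last non-zero coordinate. Its prime subgroups are $\bigoplus_{\xi<\zeta}\Z$ for $\zeta\leq\eta$. So $X(T_\eta)$ is the set of ordinals $\zeta\leq\eta$, with the initial segments as open sets, and $\eta$ corresponds to the zero ideal. Hence $T_\eta$ is ranked, $\rk\zeta=\zeta$, and $\rk(\zeta,\zeta')=\zeta\oplus\zeta'$ in $Y(T_\eta)=X(T_\eta)^2$.

For a Boolean space $K$, let $C(K,\Gamma)$ be the $\ell$-group of locally constant functions $K\to\Gamma$. The case $\Gamma=\Z$ is studied in \cite[\S8]{Gre}. We write $K_\nu$ for the ordinal $\omega^\nu+1$ with the order topology. It is a Boolean space in which the greatest rank of a point is $\nu$.

\begin{lemma}\label{sums}
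Let $\Gamma$ and $\Gamma_i$ be ranked $\ell$-groups.
\begin{enumerate}
\item The direct sum $\bigoplus_i\Gamma_i$, ordered coordinatewise, is ranked. Its spaces $X^\bullet$ and $Y^\bullet$ are the disjoint unions of those of the $\Gamma_i$. So its invariants are $\sup_i\alpha(\Gamma_i)$ and $\sup_i\beta(\Gamma_i)$.
\item $C(K_\nu,\Gamma)$ is ranked. Its spaces $X^\bullet$ and $Y^\bullet$ are $K_\nu\times X^\bullet(\Gamma)$ and $K_\nu\times Y^\bullet(\Gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A proper prime subgroup fails to contain some $\Gamma_i$, and so contains the complementary factor. It is therefore the preimage of a proper prime subgroup of $\Gamma_i$. Primes belonging to different indices are incomparable, and $V(g)$ is the union of the sets $V(g_i)$.

(2) Let $P$ be a proper prime subgroup. The clopen sets $W$ such that $P$ contains all functions supported on $W$ form a prime ideal of the algebra of clopen sets. So there is a unique point $z$ such that $P$ contains all functions vanishing at $z$, and $P$ is the preimage of a proper prime subgroup of $\Gamma$ under evaluation at $z$. Primes belonging to different points are incomparable. If $g$ takes the values $g_i$ on a clopen partition $(W_i)$ then $V(g)=\bigcup_iW_i\times V(g_i)$. This gives the product topologies.
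\end{proof}

The next construction is the source of the counterexamples. It produces a prime ideal of height one which is a limit of prime ideals of large height.

\begin{lemma}\label{glue}
Let $(\zeta_i,\eta_i)_i$ be a non-empty family of pairs of ordinals with $\zeta_i<\eta_i$, in which each pair that occurs does so infinitely often. Let $e_i$ be the basis vector of $T_{\eta_i}$ with index $\zeta_i$, let $e:=(e_i)_i$, and put
\[\Gamma:=\bigoplus_iT_{\eta_i}+\Z e\ \subseteq\ \prod_iT_{\eta_i}.\]
Then $\Gamma$ is a ranked $\ell$-group. The space $X^\bullet(\Gamma)$ consists of disjoint open copies of the $X^\bullet(T_{\eta_i})$ and one further point $*$. The space $Y^\bullet(\Gamma)$ consists of disjoint open copies of the $Y^\bullet(T_{\eta_i})$ and the points $(*,*)$, $(*,0)$ and $(0,*)$. Moreover,
\begin{gather*}
\rk(*)=\sup_i(\zeta_i+1),\qquad\rk(*,*)=\sup_i((\zeta_i\oplus\zeta_i)+1),\\
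\rk(*,0)=\rk(0,*)=\max\big\{\rk(*,*)+1,\ \sup_i((\zeta_i\oplus\eta_i)+1)\big\}.
\end{gather*}
\end{lemma}
\begin{proof}
The elements of $\Gamma$ are those which agree with some $ne$ in all but finitely many coordinates, so $\Gamma$ is an $\ell$-subgroup of the product. Each $T_{\eta_i}$ is a direct factor of $\Gamma$. So a prime subgroup which does not contain $T_{\eta_i}$ is the preimage of a proper prime subgroup of $T_{\eta_i}$. The only other proper prime subgroup is $*:=\bigoplus_iT_{\eta_i}$, which has quotient $\Z$. It is incomparable with those belonging to the index $i$, since they contain $e-e_i$ and do not contain $T_{\eta_i}$.

A basis of neighbourhoods of $*$ is given by the sets $V(e-\sum_{i\in\Delta}e_i)$ with $\Delta$ finite. Such a set consists of $*$ and, for each $i\notin\Delta$, the points $\zeta\leq\zeta_i$ of $X(T_{\eta_i})$. The corresponding neighbourhood of $(*,*)$ consists of $(*,*)$ and, for $i\notin\Delta$, the pairs $(\zeta,\zeta')$ with $\zeta,\zeta'\leq\zeta_i$. That of $(*,0)$ consists of $(*,0)$, $(*,*)$ and, for $i\notin\Delta$, the pairs with $\zeta\leq\zeta_i$ and $\zeta'\leq\eta_i$. The ranks now follow from \eqref{rank}.
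\end{proof}

\begin{proposition}\label{realise}
For each ordinal $\beta\neq1$, there is a ranked $\ell$-group $\Gamma$ with $\beta(\Gamma)=\beta$ such that $\rk x\oplus\rk x<\beta$ for all $x\in X^\bullet(\Gamma)$.
\end{proposition}
\begin{proof}
For $\beta=0$ take the trivial group. For a non-zero limit ordinal, take the direct sum of the groups for the smaller ordinals other than $1$. So let $\beta=\gamma+1$ with $\gamma\geq1$. We need the greatest rank in $Y^\bullet(\Gamma)$ to be $\gamma$. There are three cases, according to whether and where the first odd coefficient occurs in the Cantor normal form of $\gamma$. We use the fact that if all exponents in the normal form of $\mu$ are at least $\varepsilon$ then
\begin{equation}\label{ord}
\zeta<\mu+\omega^\varepsilon\quad\text{implies}\quad\zeta\oplus\zeta<(\mu\oplus\mu)+\omega^\varepsilon.
\end{equation}

\smallskip\noindent
\textbf{Case 1:} $\gamma=(\xi\oplus\xi)+1$.

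Take $\Gamma:=T_{\xi+1}$.

\smallskip\noindent
\textbf{Case 2:} $\gamma=\xi\oplus\xi$ with $\xi\geq1$.

Apply \ref{glue} to the pairs $(\zeta,\xi)$ with $\zeta<\xi$. All points of $X^\bullet(\Gamma)$ have rank at most $\xi$, and all points of $Y^\bullet(T_\xi)$ have rank less than $\gamma$. Write $\xi=\mu+\omega^\varepsilon$, where all exponents of $\mu$ are at least $\varepsilon$. By \eqref{ord}, $\rk(*,*)\leq(\mu\oplus\mu)+\omega^\varepsilon<\gamma$. By the recursive description of the natural sum, $\sup_{\zeta<\xi}((\zeta\oplus\xi)+1)=\gamma$. So $\rk(*,0)=\gamma$.

\smallskip\noindent
\textbf{Case 3:} $\gamma=(\mu\oplus\mu)+\omega^\varepsilon+\nu$, where $\varepsilon\geq1$, $\nu<\omega^\varepsilon$ and all exponents of $\mu$ are at least $\varepsilon$.

Put $\gamma_0:=(\mu\oplus\mu)+\omega^\varepsilon$. Let $\Gamma_0$ be the group given by \ref{glue} for the pairs $(\mu,\eta)$ with $\mu<\eta<\mu+\omega^\varepsilon$. Then $\rk(*)=\mu+1$, $\rk(*,*)=(\mu\oplus\mu)+1$ and $\rk(*,0)=\gamma_0$. By \eqref{ord}, the points of each $Y^\bullet(T_\eta)$ have rank less than $\gamma_0$. Take $\Gamma:=C(K_\nu,\Gamma_0)$. By \ref{sums}(2), the greatest rank in $Y^\bullet(\Gamma)$ is $\gamma_0\oplus\nu=\gamma$. The ranks in $X^\bullet(\Gamma_0)$ are less than $\mu+\omega^\varepsilon$. As $\nu<\omega^\varepsilon$, so are those in $X^\bullet(\Gamma)$, and \eqref{ord} gives the remaining condition.
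\end{proof}

\begin{proof}[Proof of Theorem B(2)]
The conditions are necessary by \ref{bounds}. Suppose that $\alpha$ and $\beta$ satisfy them. Then $\beta\neq1$, so we may take $\Gamma$ as in \ref{realise}. Since $\beta\leq\alpha\oplus\alpha$, every point of $X^\bullet(\Gamma)$ has rank less than $\alpha$. So $\alpha(\Gamma)\leq\alpha$.

By \ref{sums}(2), $C(K_\xi,\Z)$ has invariants $\xi+1$ and $\xi+2$. Let $\Gamma':=\bigoplus_{\xi<\alpha}C(K_\xi,\Z)$. Then $\alpha(\Gamma')=\alpha$, while $\beta(\Gamma')$ is $\alpha+1$ if $\alpha$ is a successor and $\alpha$ otherwise. In both cases $\beta(\Gamma')\leq\beta$. By \ref{sums}(1), a B\'ezout domain with value group $\Gamma\oplus\Gamma'$ is as required.
\end{proof}

\begin{cor}
An ordinal is the CB rank of the Ziegler spectrum of a Pr\"ufer domain if and only if it is not $1$. In particular, for every non-zero limit ordinal $\lambda$, there is a B\'ezout domain whose Ziegler spectrum has CB rank $\lambda+1$.
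\end{cor}

\end{document}
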